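\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\Tset}{\mathcal{T}}
\newcommand{\swap}{\mathrm{S}}
\newcommand{\dK}{\delta_{\rm K}}
\newcommand{\eps}{\varepsilon}

\title{Berry--Esseen bounds for tree parameters by recursive splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an $\alpha$-Lipschitz and $\rho$-superposable parameter of a uniform random labelled tree on $n$ vertices, with standard deviation $\sigma$. We show that its Kolmogorov distance to the normal law is at most $\alpha(1+\rho^2/n)/\sigma$ up to logarithmic factors, and that this order is attained. For linear variance and bounded $\alpha,\rho$ we get the optimal rate $n^{-1/2}$. This answers a question of Isaev, Southwell and Zhukovskii. For variance of order $n\alpha^2$, asymptotic normality is guaranteed precisely when $\rho=o(n^{3/4})$. The proof also covers every parameter that is additive up to a bounded error under the deletion of an edge.
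\end{abstract}

\section{Introduction}

Many parameters of a large random tree are approximately normal. General results of this kind usually concern additive functionals with a small or nearly local toll function; see Janson \cite{Janson} and Ralaivaosaona, \v{S}ileikis and Wagner \cite{RSW}. If a suitable generating function is available, Hwang's theorem \cite{Hwang} also gives the rate of convergence $n^{-1/2}$. Isaev, Southwell and Zhukovskii \cite{ISZ} found a criterion that refers only to the effect of moving one or two edges. Here we determine the rate of convergence in their setting up to logarithmic factors, and up to a constant factor in two main cases.

Let $\T$ be a uniform element of the set $\Tset_n$ of trees on $[n]=\{1,\ldots,n\}$. The operation $\swap_i^{jk}$ replaces the edge $ij$ of a tree by a new edge $ik$. It is a \emph{perturbation} if the result is a tree. A parameter $F:\Tset_n\to\mathbb R$ is \emph{$\alpha$-Lipschitz} if no perturbation changes it by more than $\alpha$. It is \emph{$\rho$-superposable} if
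\begin{equation}\label{super}
F(\swap_i^{jk}\swap_a^{bc}T)-F(\swap_a^{bc}T)=F(\swap_i^{jk}T)-F(T)
\end{equation}
whenever all four graphs are trees and the sets $\{j,k\}$ and $\{b,c\}$ are at distance at least $\rho$ in $T$. With $\Phi$ the standard normal distribution function, put
\[
\dK[X]:=\sup_x\bigl|\Pr\bigl(X-\E X\le x\sqrt{\Var X}\bigr)-\Phi(x)\bigr|.
\]

Let $F$ have both properties and let $\sigma^2=\Var F(\T)$. Theorem 1.1 of \cite{ISZ} states that
\begin{equation}\label{old}
n\alpha^3/\sigma^3+n^{1/4}\alpha\rho/\sigma=O(n^{-\eps})
\end{equation}
implies $\dK[F(\T)]=O(n^{-\eps'})$ for all $\eps'\in(0,\eps)$. This needs $\rho=o(n^{1/4})$ and $\sigma/\alpha\gg n^{1/3}$, and never gives a rate as good as $n^{-1/4}$. Remark 1.3 there asks whether the rate $n^{-1/2+\eps}$ holds when the variance is linear and $\alpha,\rho$ are not too large. We know of no later improvement. Our main result is the following.

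\begin{thm}\label{T:main}
There is an absolute constant $C$ such that, for all $n$, $\alpha>0$, $\rho\ge1$ and every $\alpha$-Lipschitz, $\rho$-superposable $F:\Tset_n\to\mathbb R$ with $\sigma^2=\Var F(\T)>0$,
\[
\dK[F(\T)]\le \frac{C\alpha}{\sigma}\left(\frac{\rho^2}{n}+\log(2\rho)\log^{18}\Bigl(3+\frac{n\alpha^2}{\sigma^2}\Bigr)\right).
\]
\end{thm}

The parameter may depend on the labels. Under \eqref{old} the bound is $O(n^{-1/4-\eps'})$. Apart from the logarithms, it is best possible for every $\rho$ and every order of the variance between $\alpha^2$ and the maximum order $n\alpha^2$.

\begin{thm}\label{T:lower}
There is an absolute constant $c>0$ such that, for all $n\ge4$, $\rho\ge1$ and integers $1\le M\le n/2$, some $2$-Lipschitz, $\rho$-superposable $F:\Tset_n\to\mathbb R$ has variance $\sigma^2\in[M/16,3M]$ and
\[
\dK[F(\T)]\ge c\min\{1,\ (1+\rho^2/n)/\sigma\}.
\]
\end{thm}

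The two theorems immediately give the following.

\begin{cor}\label{C:linear}
If $\sigma^2=\Omega(n\alpha^2)$ in Theorem \ref{T:main}, then
\[
\dK[F(\T)]=O\bigl(n^{-1/2}\log(2\rho)+\rho^2n^{-3/2}\bigr).
\]
This order is attained for $\rho=O(1)$ and for $\sqrt{n\log n}\le\rho\le n^{3/4}$. All such parameters are asymptotically normal if and only if $\rho=o(n^{3/4})$.
\end{cor}

For example, the number of leaves has $\alpha=\rho=1$ and linear variance, so its rate is $O(n^{-1/2})$.

\begin{remark}
We do not know whether the logarithms in Theorem \ref{T:main} can be removed in all cases. The exponent $18$ has not been optimised.
\end{remark}

The dependence on $\rho$ is so mild because superposability forces a property that does not involve distances. Let $g$ be defined on all trees whose vertex set is a subset of $[n]$, with value $0$ on the empty tree. We call $g$ \emph{$\alpha$-additive} if
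\[
|g(T)-g(T')-g(T'')|\le\alpha
\]
whenever deleting an edge of $T$ leaves the components $T'$ and $T''$.

\begin{thm}\label{T:add}
There is an absolute constant $C$ such that every $\alpha$-additive $g$ with $\sigma^2=\Var g(\T)>0$ satisfies
\[
\dK[g(\T)]\le \frac{C\alpha}{\sigma}\,\log n\,\log^{18}\Bigl(3+\frac{n\alpha^2}{\sigma^2}\Bigr).
\]
\end{thm}

No locality is assumed here. Examples with $\alpha\le2$ are the independence number, whose asymptotic normality is due to Pittel \cite{Pittel}, the domination number, and the number of adjacency eigenvalues in a given interval. As in \cite{ISZ}, a lower bound on the variance has to be supplied separately.

The paper is organised as follows. Section \ref{S:appl} treats subtree counts and automorphisms. Section \ref{S:reduction} approximates a superposable parameter by an $O(\alpha)$-additive one. Section \ref{S:tools} collects tools, mainly a discrete form of Aldous's decomposition of a random tree into three parts \cite{Aldous94}. In Section \ref{S:proof} we prove Theorems \ref{T:main} and \ref{T:add} by comparing with a normal law along this recursion, in the spirit of \cite{Pittel} and of the contraction method \cite{NR}. Theorem \ref{T:lower} is proved in Section \ref{S:lower}.

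We write $|T|$ for the number of vertices of $T$ and $\|\cdot\|_r$ for the $L^r$ norm. From Section \ref{S:reduction} on, $c$, $C$ and the constants implicit in $O(\cdot)$, $\lesssim$, $\asymp$ are positive and absolute.

\section{Subtree counts and automorphisms}\label{S:appl}

Exceptional trees can be ignored by means of a McShane-type extension.

\begin{lemma}\label{L:ext}
Let $\mathcal C$ be a class of trees on subsets of $[n]$ that contains all one-vertex trees and is closed under taking subtrees. Every function $g$ that is $\alpha$-additive on $\mathcal C$ extends to an $\alpha$-additive function on all trees.
\end{lemma}
\begin{proof}
Let $\tilde g(T)$ be the minimum of $\alpha|D|+\sum_H g(H)$ over edge sets $D$ such that all components $H$ of $T-D$ lie in $\mathcal C$. For $T\in\mathcal C$ the choice $D=\emptyset$ is optimal. Suppose $T-e$ has components $T',T''$. Combining $e$ with optimal sets for $T',T''$ gives $\tilde g(T)\le\tilde g(T')+\tilde g(T'')+\alpha$. Restricting an optimal set for $T$ gives $\tilde g(T')+\tilde g(T'')\le\tilde g(T)+\alpha$.
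\end{proof}

Let $N_H(T)$ count the subtrees of $T$ isomorphic to $H$, and let $P_k(T)$ count the paths on $k$ vertices. In \cite{ISZ}, the rate $n^{-1/4+\eps}$ was obtained for $N_H$ and for $\log|\mathrm{Aut}|$, and $P_k(\T)$ was shown to be asymptotically normal for $k\le n^{1/8-\eps}$. Limit theorems for the first two parameters in other models are given in \cite{RR} and \cite{OW}.

\begin{thm}
\begin{itemize}
\item[(a)] For a fixed tree $H$ with $|H|\ge3$, we have $\dK[N_H(\T)]=O(n^{-1/2}\log^{|H|+2}n)$.
\item[(b)] For $3\le k=o(\sqrt n)$, we have $\dK[P_k(\T)]=O(kn^{-1/2}\log^{27}n)$.
\item[(c)] $\dK[\log|\mathrm{Aut}(\T)|]=O(n^{-1/2}\log^3n)$.
\end{itemize}
\end{thm}
\begin{proof}
By \cite[Lemmas 2.5, 2.7, 3.5, 3.6]{ISZ}, the three variances are $\Omega(n)$, $\Theta(nk^4)$ and $\Omega(n)$.

For (a) and (b), let $\mathcal C$ consist of the trees in which every edge lies in at most $\alpha$ of the counted subtrees, where $\alpha=\log^{|H|}n$ and $\alpha=k^3\log^8n$, respectively. The count is $\alpha$-additive on $\mathcal C$. With probability $1-n^{-\omega(1)}$, all degrees of $\T$ are at most $\log n$, and for all $j\ge1$ every sphere of radius $j$ has at most $j\log^4n$ vertices \cite[(1.1) and Theorem 1.4]{ISZ}. In that case $\T\in\mathcal C$. The count and its extension from Lemma \ref{L:ext} are polynomially bounded, so their means and variances differ by $n^{-\omega(1)}$. Now apply Theorem \ref{T:add}.

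For (c), suppose $T-ij$ has components $T',T''$. The group of automorphisms of $T$ fixing $i$ and $j$ has index at most $n^2$ both in $\mathrm{Aut}(T)$ and in $\mathrm{Aut}(T')\times\mathrm{Aut}(T'')$. So $\log|\mathrm{Aut}|$ is $(2\log n)$-additive, and Theorem \ref{T:add} applies.
\end{proof}

\section{From superposable to almost additive parameters}\label{S:reduction}

An \emph{exchange} replaces an edge $e$ of a tree by an edge $e'$ so that the result is a tree. If $e=ij$ and $e'=i'k$ with $i,i'$ on the same side of $e$, the exchange is $\swap_i^{jk}$ followed by $\swap_k^{ii'}$, with trivial steps omitted.

We call an $\alpha$-additive $g$ \emph{$\rho$-local} if the following holds. Let $H$ be a subtree of a tree $T$ with $|T|\le n/2$, and let an exchange $e\to e'$ in $H$ turn $H,T$ into $H',T'$. Let $N$ be the set of vertices at distance less than $\rho$ in $H-e$ from an end of $e$ or $e'$. If no edge of $T$ outside $H$ meets $N$, then
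\begin{equation}\label{local}
|g(T)-g(T')-g(H)+g(H')|\le\alpha|N|/|H|.
\end{equation}
Every $\alpha$-additive $g$ is $n$-local, since for $\rho=n$ the hypothesis forces $T=H$.

In this section $\rho\le n/20$ is a positive integer, and $F$ is $\alpha$-Lipschitz and $\rho$-superposable. We write $x\approx y$ for $|x-y|\lesssim\alpha$.

\begin{thm}\label{T:red}
There are a $C\alpha$-additive, $\rho$-local function $g$ and a number $F_0$ such that $F(T)\approx g(T)+F_0$ for all $T\in\Tset_n$ of diameter at least $18\rho$.
\end{thm}

\subsection{Replacing a subtree}

\begin{lemma}\label{L:far}
Let $\swap_i^{jk}$ be a perturbation of a tree $H$ on $A\subseteq[n]$. Then $F(\swap_i^{jk}T)-F(T)$ is the same for all $T\in\Tset_n$ that contain $H$ and whose other edges meet $A$ only at distance at least $\rho$ from $\{j,k\}$.
\end{lemma}
\begin{proof}
We may assume that $A\ne[n]$ and that such a $T$ exists. Fix $z\in A$ at distance at least $\rho$ from $\{j,k\}$. For each $a\notin A$ in turn, let $b$ be its neighbour in the direction of $H$, and apply $\swap_a^{bz}$ if $b\ne z$. By \eqref{super} the difference never changes. The final tree does not depend on $T$.
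\end{proof}

Call a set $A\subseteq[n]$, or a tree on it, \emph{small} if $|A|\le n-6\rho$. Let $P_A$ be the path through $[n]\setminus A$ in increasing order, and let $y_A$ be its first vertex. For a tree $H$ on a non-empty small set $A$, define
\[
f(H):=\frac1{|A|}\sum_{x\in A}F(H\cup\{xy_A\}\cup P_A),
\]
and put $f(\emptyset)=0$. We also evaluate $F$ and $f$ on forests with $O(1)$ components, by completing the forest to a tree on the same vertex set. Two completions differ by $O(1)$ exchanges, so these values are well defined up to $\approx$.

\begin{lemma}\label{L:screen}
Let $H,H'$ be trees on a small set $A$. Let $Q,R$ be trees whose vertex sets partition $[n]\setminus A$, where $Q$ has diameter at least $\rho$ and $|R|\ge2\rho$. Then
\[
F(H\sqcup Q\sqcup R)-F(H'\sqcup Q\sqcup R)\approx f(H)-f(H').
\]
\end{lemma}
\begin{proof}
First let $Q$ be any tree of diameter at least $\rho$ that avoids $A$. Join one end of a longest path of $Q$ to $\min A$, and the other end to a tree $R$ on the remaining vertices, if there are any. Let $\Delta(Q)$ be the change in $F$ when $H'$ is replaced by $H$. This replacement is a sequence of perturbations inside $A$. By Lemma \ref{L:far}, $\Delta(Q)$ does not depend on $R$.

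If $Q,Q'$ are disjoint, we can therefore compute $\Delta(Q)$ with $R\supseteq Q'$ and $\Delta(Q')$ with $R\supseteq Q$, using trees that differ in $O(1)$ edges. Hence $\Delta(Q)\approx\Delta(Q')$.

Now take $Q,R$ as in the statement, and choose three paths with $\rho+1$ vertices each. Let $Q_1$ use vertices of $R$, let $Q_3$ be the initial segment of $P_A$, and let $Q_2$ avoid $A$, $Q_1$ and $Q_3$. The left side of the claim is
$\approx\Delta(Q)\approx\Delta(Q_1)\approx\Delta(Q_2)\approx\Delta(Q_3)\approx f(H)-f(H')$.
\end{proof}

Let $G$ be a tree on a set $B$ disjoint from $A$, with $A\cup B$ small. Taking for $Q$ an initial segment of $P_{A\cup B}$, we get
\begin{equation}\label{context}
f(H\sqcup G)-f(H'\sqcup G)\approx f(H)-f(H').
\end{equation}

It remains to compare trees on different vertex sets. We identify a word with distinct letters from $[n]$ with the path that it spells.

\begin{lemma}\label{L:words}
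Let $\Gamma\subset[n]$ and $|\Gamma|=3\rho+1$. There is a function $h$ on the words avoiding $\Gamma$ such that $h(uw)\approx h(u)+h(w)$, and $h(u)-h(u')\approx f(u)-f(u')$ whenever $u,u'$ have the same small set of letters.
\end{lemma}
\begin{proof}
Arrange $\Gamma$ in a path and mark four vertices $z_0,\ldots,z_3$ at consecutive distances $\rho$. Consider the trees in which the other vertices form four pendant paths, or \emph{stacks}, starting at $z_0,\ldots,z_3$.

Suppose that stack $0$ consists of one letter $x$ and stack $a\in\{1,2,3\}$ is the word $u$. Moving $x$ to the top of stack $a$ is a perturbation. By Lemma \ref{L:far}, it changes $F$ by an amount $e_a(u,x)$ that does not depend on the other two stacks. Define $h_a(\emptyset)=0$ and $h_a(ux)=h_a(u)+e_a(u,x)$.

Write $F(u_1,u_2,u_3)$ for the value of $F$ when stack $0$ is empty and the others are $u_1,u_2,u_3$. Moving a top letter between these three stacks, by way of stack $0$, preserves $F(u_1,u_2,u_3)-\sum_ah_a(u_a)$. Such moves connect all triples, so this quantity is constant.

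Since $F(uw,\emptyset,y)\approx F(u,w,y)$, we get $h_1(uw)\approx h_1(u)+h_2(w)$. The case $u=\emptyset$ gives $h_2\approx h_1$, so $h:=h_1$ has the first property. Also $h(u)-h(u')=F(u,\emptyset,y)-F(u',\emptyset,y)$. The second property now follows from Lemma \ref{L:screen}, with $Q$ formed by the first $\rho+1$ vertices of $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{T:red}}

Apply Lemma \ref{L:words} to two disjoint sets $\Gamma,\Gamma'$ to get $h,h'$. Let $u_A$ and $w_A$ list $A\setminus\Gamma$ and $A\cap\Gamma$ in increasing order. For a tree $H$ on a small set $A$, put
\[
g(H):=f(H)-f(u_Aw_A)+h(u_A)+h'(w_A).
\]
Let a small tree $T$ on $D$ consist of a tree $H$ on $A$, a tree $G$ on $B$, and one edge between them. Four applications of \eqref{context} give
\begin{align*}
f(T)-f(u_Dw_D)\approx{}&[f(H)-f(u_Aw_A)]+[f(G)-f(u_Bw_B)]\\
&+[f(u_Au_B)-f(u_D)]+[f(w_Aw_B)-f(w_D)].
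\end{align*}
By Lemma \ref{L:words}, the last two brackets are $\approx h(u_A)+h(u_B)-h(u_D)$ and $\approx h'(w_A)+h'(w_B)-h'(w_D)$. Thus $g(T)\approx g(H)+g(G)$. Extend $g$ to all trees by Lemma \ref{L:ext}.

On small trees $g-f$ depends only on the vertex set, so it suffices to check \eqref{local} for $f$. The differences $f(T)-f(T')$ and $f(H)-f(H')$ are averages, over a vertex $x$ of $T$ or of $H$, of terms bounded by $2\alpha$. Apply Lemma \ref{L:far} to the two perturbations making up the exchange. It shows that all terms with $x\notin N$, in both averages, are equal. So the averages differ by at most $8\alpha|N|/|H|$.

Finally, let $T\in\Tset_n$ have diameter at least $18\rho$. We follow the value of $F$ minus the sum of $g$ over the components through $O(1)$ operations. Each changes this value by $O(\alpha)$.

Delete two edges so that each of the three components contains a path on $6\rho$ vertices; all three are then small. By Lemma \ref{L:screen}, replace each in turn by the increasing path on its vertex set. Cut these paths and rejoin them into one path on $[\lfloor n/2\rfloor]$ and one on its complement. By Lemma \ref{L:screen} again, replace each of the two by the increasing path, cutting $Q$ and $R$ from the other. The result does not depend on $T$. \qed

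\section{Tools for splitting a random tree}\label{S:tools}

For $S\subseteq[n]$, let $\T_S$ be a uniform tree on $S$. From now on we write
\[
s:=|S|,\qquad \ell:=\log(2s),
\]
and assume $s\ge2$. Let $\T'_S$ arise from $\T_S$ by deleting a uniform edge $e$ and adding a uniform edge $e'$ between the two components. This reversible chain has spectral gap at least $1/(s-1)$, by \cite[Theorem 1.1]{ALOV} for the bases of a graphic matroid. Hence every function $f$ satisfies
\begin{equation}\label{poincare}
\Var f(\T_S)\le \tfrac s2\,\E|f(\T_S)-f(\T'_S)|^2.
\end{equation}

\subsection{The splitting process}

Choose independent uniform vertices $x_1,x_2,x_3$ of $\T_S$, and let $z_1$ be the vertex common to the three paths between them. For $i=2,3$ with $x_i\ne z_1$, delete the first edge $z_1z_i$ of the path from $z_1$ to $x_i$, and let $S_i$ be the vertex set of the component of $x_i$. If $x_i=z_1$, put $S_i=\emptyset$. Let $S_1$ be the rest of $S$. We call $(S_1,S_2,S_3)$ the \emph{split} of $S$.

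This is a bijection from trees with three marked vertices to triples of trees with two marks $(x_i,z_i)$ each, of which the last two may be empty. A closely related bijection appears in \cite{CPY}. Consequently, \emph{given the split, the trees on the parts and the vertices $z_i\in S_i$ are independent and uniform}. With $a_k:=k^k/k!$ and $a_0:=1$, the parts have sizes $k_1\ge1,k_2,k_3$ with probability
\begin{equation}\label{sizes}
a_{k_1}a_{k_2}a_{k_3}/(sa_s).
\end{equation}

For $1\le k\le s$, let $p(s,k)$ be the expected number of parts of size $k$, and put
\[
p'(s,k):=\frac32\int_0^1x^{-1/2}\binom skx^k(1-x)^{s-k}dx=\frac{3\,s!\,\Gamma(k+1/2)}{2\,k!\,\Gamma(s+3/2)}.
\]
An \emph{independent colouring} places each element of $S$ independently into one of three classes, with given probabilities $y_1,y_2,y_3$.

\begin{lemma}\label{L:split}
We have $p(s,k)\asymp(sk)^{-1/2}$ and $\sum_kk|p(s,k)-p'(s,k)|\lesssim1$. The law of the split is at most $C$ times a mixture of laws of independent colourings.
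\end{lemma}
\begin{proof}
By \eqref{sizes}, $p(s,k)=a_kc_{s-k}/(sa_s)$, where $c_j:=3\sum_{i=0}^ja_ia_{j-i}-2a_j>0$. We use Cauchy's identity $\sum_ia_ia_{j-i}=\sum_{i\le j}j^i/i!$ and Ramanujan's estimate $\sum_{i\le j}j^i/i!=e^j/2+(2/3+O(1/j))a_j$; see \cite{FGKP}. They give $c_je^{-j}=3/2+O((j+1)^{-3/2})$. By Stirling's formula, both $p(s,k)$ and $p'(s,k)$ equal
\[
\tfrac32(sk)^{-1/2}\bigl(1+O(k^{-1}+(s-k+1)^{-3/2})\bigr),
\]
and $c_j\asymp e^j$. The first two claims follow.

If $(y_1,y_2,y_3)$ has the Dirichlet$(\frac12,\frac12,\frac12)$ law, the class sizes are $k_1,k_2,k_3$ with probability $\asymp s^{-1/2}\prod_i(k_i+1)^{-1/2}$. This is also the order of \eqref{sizes}. Both partitions are uniform given the sizes.
\end{proof}

Now iterate, with fresh vertices $x_i$ at every step. Generation $0$ consists of the \emph{piece} $S$. Every piece with at least two elements is split, and its non-empty parts are pieces of the next generation. Pieces are counted with multiplicity, since a split is trivial with probability $1/s$.

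Let $S^{(k)}$ be a uniform $k$-subset of $S$, and let $N(s,k)$ be the expected number of pieces of size $k$. By symmetry, every set function $f$ satisfies
\[
\E\sum_{\text{pieces }P}f(P)=\sum_kN(s,k)\,\E f(S^{(k)}).
\]

\begin{lemma}\label{L:pieces}
\begin{itemize}
\item[(a)] $N(s,s)\le2$, and $N(s,k)\lesssim s/k^2$ for $k<s$.
\item[(b)] Follow a chain of pieces, each a part of the previous one, chosen using only the splits made so far. For each $k\ge2$, the expected number of its pieces with size in $[k,2k)$ is $O(1)$.
\item[(c)] There is an integer $d=d(s)\asymp\ell$ such that the expected number of pieces of size at least $2$ in generations $d,d+1,\ldots$ is at most $s^{-4}$.
\end{itemize}
\end{lemma}
\begin{proof}
The size of the piece containing a fixed vertex is a Markov chain with transition probabilities $kp(j,k)/j\asymp k^{1/2}j^{-3/2}$, stopped at $1$. For $k<s$, its first step into $[k]$ therefore lands on $k$ with probability $O(1/k)$. It stays at $k\ge2$ with probability $1/k$. Its expected number of visits to $k$ is $kN(s,k)/s$, which gives (a).

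By Lemma \ref{L:split}, with probability at least $c$ some part has size in $[s/4,3s/4]$. Then all parts have size at most $3s/4$. This gives (b). It also gives $\E\sum_i|S_i|^2\le(1-c)s^2$, which implies (c).
\end{proof}

\subsection{Set functions that are additive on average}

Since parameters may depend on the labels, their mean and variance on a piece depend on its vertex set. The next lemma controls this dependence. Let $S[x]$ contain each element of $S$ independently with probability $x$. For a set function $f$ that vanishes on sets of size at most $1$, define
\[
\beta_f(A):=f(A)-\frac32\int_0^1x^{-1/2}\,\E f(A[x])\,dx .
\]
If $|f(A)|\lesssim|A|$ for all $A$, then Lemma \ref{L:split} gives
\begin{equation}\label{beta}
\beta_f(S)=f(S)-\E\sum_if(S_i)+O(1).
\end{equation}

\begin{lemma}\label{L:avg}
Let $r\ge2$ and $B:=\sup_q\|\beta_f(S[q])\|_r$. If $(A_1,A_2,A_3)$ is an independent colouring of $S$ or the split of $S$, then
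\[
\|f(A_1)+f(A_2)+f(A_3)-f(S)\|_r\lesssim r^3\ell B.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{L:split}, it suffices to treat colourings. Write $\beta=\beta_f$ and $B_q=\|\beta(S[q])\|_r$. The function $f$ is a linear combination of indicators $A\mapsto\mathbf 1_{D\subseteq A}$ with $|D|\ge2$. The map $f\mapsto\beta_f$ multiplies such an indicator by $(|D|-1)/(|D|+1/2)$. Inverting it, we get
\[
f(A)=\beta(A)+\frac32\int_0^1x^{-2}\,\E\beta(A[x])\,dx.
\]

Fix $y\in(0,1]$ and put $Z_i:=\mathbf 1_{i\in S[y]}/y-1$ for $i\in S$. Extend $\beta$ from $\{0,1\}^S$ to a multilinear polynomial, and let $G_q(\lambda)$ be its value at $(q+\lambda qZ_i)_{i\in S}$. The substitution $x=q/y$ gives
\begin{equation}\label{inversion}
f(S[y])=\beta(S[y])+\frac{3y}2\int_0^yq^{-2}G_q(1)\,dq.
\end{equation}
For $q\le y$, Jensen's inequality gives $\|G_q(1)\|_r\le B_q$.

We claim that, for $q\le1/2$ and complex $\lambda$,
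\begin{equation}\label{hyper}
\|G_q(\lambda)\|_r\le B_q\quad\text{if}\quad|\lambda|\le R:=\frac{\min\{(y/q)^{1/2},(y/q)^{1-1/r}\}}{128r}.
\end{equation}
The argument follows the usual proof of hypercontractivity. With $\omega(x):=x^2+x^r$, every complex $z$ satisfies
\[
\omega(|z|/16)\le|1+z|^r-1-r\operatorname{Re}z\le\omega(2r|z|).
\]
Indeed, the middle term is at least $|z|^2$ by Bernoulli's inequality. For $|z|>8$ it is also at least $(7|z|/8)^r-(3|z|/4)^r\ge(|z|/8)^r$. By Taylor's theorem it is at most $\frac12r^2|z|^2(1+|z|)^{r-2}$.

It follows that $\|a+U'\|_r\le\|a+U\|_r$ for every complex $a$, provided $U,U'$ are centred and $32r\|U'\|_p\le\|U\|_p$ for $p\in\{2,r\}$. Let $I$ be Bernoulli$(q)$. Then $\E|I-q|^p\ge q2^{-p}$ and $\E|Z_i|^p\le2y^{1-p}$. So for $|\lambda|\le R$ and all complex $a,b$,
\[
\|a+b\lambda qZ_i\|_r\le\|a+b(I-q)\|_r.
\]
Applying this to one coordinate at a time proves \eqref{hyper}.

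By Cauchy's estimate, the coefficient of $\lambda^j$ in $G_q$ has norm at most $B_qR^{-j}$. Put $L_q:=G_q(0)+G_q'(0)$. For $q\le1/2$ we obtain
\[
\|G_q(1)-L_q\|_r\lesssim r^2(q/y)B_q\quad(q\le y),\qquad
\|L_q\|_r\lesssim r(q/y)^{1-1/r}B_q\quad(q>y).
\]
For the first bound, sum over $j\ge2$ if $R\ge2$, and estimate the three terms separately if $R<2$.

Since $\beta$ vanishes on sets of size at most $1$, comparing $S[q]$ with $S[1/s]$ gives $B_q\lesssim(qs)^{2/r}B$ for $q\le1/s$. Let $W:=\frac{3y}2\int_0^{1/2}q^{-2}L_q\,dq$. Then \eqref{inversion} yields
\[
\|f(S[y])-W\|_r\lesssim B+r^2\int_0^1B_q\frac{dq}q+rB\int_y^1(y/q)^{1/r}\frac{dq}q\lesssim r^3\ell B.
\]
Finally, $W=yw_0+\sum_{i\in S}w_i(\mathbf 1_{i\in S[y]}-y)$ with coefficients that do not depend on $y$. So the variables $W$ of the colour classes add up to $w_0$. This is also the value of $W$ for $y=1$, and the lemma follows.
\end{proof}

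\section{Normal approximation for tree parameters}\label{S:proof}

Both upper bounds will follow from the next theorem. Theorem \ref{T:add} is its case $\rho=n$.

\begin{thm}\label{T:tech}
Let $g$ be $\alpha$-additive and $\rho$-local, where $\rho\in[n]$, and let $\sigma^2=\Var g(\T)>0$. Then
$\dK[g(\T)]\lesssim(\alpha/\sigma)\log(2\rho)\log^{18}(3+n\alpha^2/\sigma^2)$.
\end{thm}

We may assume $\alpha=1$. After subtracting a sum of vertex weights, we may also assume that $g$ vanishes on one-vertex trees, so $|g(T)|\le|T|$. Put
\[
m(S):=\E g(\T_S),\quad X_S:=g(\T_S)-m(S),\quad v(S):=\E X_S^2,\quad\varphi_S(t):=\E e^{itX_S}.
\]
An exchange alters $g$ by at most $2$. Applying \eqref{poincare} to $X_S$ and $X_S^2$ gives
\begin{equation}\label{trivial}
v(S)\le2s,\qquad\E X_S^4\lesssim s^2.
\end{equation}
For the split of $S$, define
\[
\xi:=\sum_im(S_i)-m(S),\quad\eta:=\sum_iv(S_i)-v(S),\quad b:=g(\T_S)-\sum_ig(\T_{S_i}).
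\]
We write $\xi_P,\eta_P$ for the same quantities at a piece $P$. Then
\begin{equation}\label{rec}
X_S=\sum_iX_{S_i}+\xi+b,\qquad|b|\le2.
\end{equation}

\subsection{Moment bounds}

\begin{lemma}\label{L:mom}
For $r\ge2$ the following hold.
\begin{itemize}
\item[(a)] $|\E\xi|\le2$ and $\|\xi\|_r\lesssim r^3\ell$.
\item[(b)] $\E\eta\le4\sqrt{v(S)}+4$ and $|\E\eta|\lesssim\sqrt{v(S)}+\ell^2$.
\item[(c)] $\sup_y\|v(S[y])\|_r\lesssim v(S)+r^6\ell^3$ and $\|\eta\|_2\lesssim\ell\sqrt{v(S)}+\ell^3$.
\item[(d)] $\E v(S^{(k)})\lesssim kv(S)/s+\log^2(2k)$ for $1\le k\le s$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\E\xi=-\E b$, so $\beta_m=O(1)$ by \eqref{beta}. Lemma \ref{L:avg} gives (a).

The variance of $X_S-b$ is $v(S)+\E\eta+\Var\xi$. It differs from $v(S)$ by at most $4\sqrt{v(S)}+4$. This gives (b), and by \eqref{beta} also
\begin{equation}\label{betav}
|\beta_v(A)|\lesssim\sqrt{v(A)}+\log^2(2|A|)\qquad(A\neq\emptyset).
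\end{equation}

Let $H$ be the supremum in (c). For $f=v$, the number $B$ of Lemma \ref{L:avg} is $O(\sqrt H+\ell^2)$. Since $v\ge0$, the colouring with probabilities $y,1-y,0$ shows that $H\le v(S)+Cr^3\ell(\sqrt H+\ell^2)$. This proves the first bound in (c). For $r=2$ we now have $B\lesssim\sqrt{v(S)}+\ell^2$, so Lemma \ref{L:avg} gives the second.

For (d), let $\mu_j:=\E v(S^{(j)})/j$. Let $\nu_j$ be the average of $\mu_1,\ldots,\mu_j$ with weights $\Gamma(i+1/2)/(i-1)!\asymp\sqrt i$. The formula for $p'$ and the identity $\sum_iip'(j,i)=j$ give $\E\beta_v(S^{(j)})=j(\mu_j-\nu_j)$. The weights do not depend on $j$, so $|\nu_j-\nu_{j-1}|\lesssim|\mu_j-\nu_j|/j$.

Put $M:=\max_{k\le j\le s}\mu_j$. By \eqref{betav}, $|\mu_j-\nu_j|\lesssim\sqrt{M/j}+\log^2(2j)/j$ for $k\le j\le s$. Summing the increments of $\nu_j$ gives $M\le\mu_s+C\sqrt{M/k}+C\log^2(2k)/k$. This implies (d).
\end{proof}

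Let $d=d(s)$ be as in Lemma \ref{L:pieces}(c). Part (b) below uses the idea of the Hoffmann-J{\o}rgensen inequality: a large deviation requires two independent deviations.

\begin{lemma}\label{L:fourth}
\begin{itemize}
\item[(a)] The sum of $v(P)$ over the pieces $P$ of $S$ with $v(P)\ge64d^2$ has expectation $O(\ell v(S)+1)$.
\item[(b)] $\E X_S^4\lesssim\ell^{20}(v(S)+1)^2$.
\end{itemize}
\end{lemma}
\begin{proof}
For a set $P$, put $z(P):=\E(|X_P|-4d)_+^2$. Fix $j\le d$, and condition on the splits and deleted edges that produce generation $j$. The trees on its pieces are then independent and uniform.

At most $2d$ deleted edges meet such a piece $P$. So $g(\T_S)$ is within $2d$ of $g(\T_P)$ plus a quantity that does not depend on $\T_P$. Conditioning further on $\T_P$ therefore changes the expectation of $g(\T_S)$ by an amount within $4d$ of $X_P$. These changes are orthogonal for different $P$. Bessel's inequality gives
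\begin{equation}\label{bessel}
\E\sum_{P\text{ in generation }j}z(P)\le v(S).
\end{equation}
If $v(P)\ge64d^2$, then $z(P)\ge v(P)/4$. Now (a) follows from \eqref{bessel}, Lemma \ref{L:pieces}(c) and \eqref{trivial}.

For (b), the event that generation $d$ has a piece of size at least $2$ contributes $O(1)$. Outside this event, start at $S$ and repeatedly pass to the part with the largest $|X_{P_i}|$. Let $Y_P$ be the second largest of $|X_{P_1}|,|X_{P_2}|,|X_{P_3}|$. By \eqref{rec},
\[
|X_S|\le d\max_P(2+|\xi_P|+2Y_P),
\]
where $P$ runs over the at most $sd$ pieces split before generation $d$. Lemma \ref{L:mom}(a) with $r=10\ell$ gives $\E\max_P\xi_P^4\lesssim\ell^{16}$.

The trees on the parts are conditionally independent. So the expectation of $(Y_P-4d)_+^4$ given the split of $P$ is at most $\sum_{i<j}z(P_i)z(P_j)\le\sum_iz(P_i)^2$. It remains to bound $\E\sum_Pz(P)^2$ over generations $1,\ldots,d$.

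By Lemma \ref{L:mom}(c) with $r=10\ell$, there is $V\lesssim v(S)+\ell^9$ such that $\Pr(v(S[y])>V)\le(2s)^{-10}$ for all $y$. The set $S[k/s]$ has size $k$ with probability at least $1/(s+1)$. Hence the expected number of pieces with $v(P)>V$ is $O(s^{-8})$. Since $z(P)\le v(P)\le2s$, \eqref{bessel} gives $\E\sum_Pz(P)^2\lesssim Vd\,v(S)+1$. This proves (b).
\end{proof}

Locality is used only in the next lemma. Put $\eps(s):=\min\{1,\rho s^{-1/4}\}$, and write $\E'$ for expectation given the split.

\begin{lemma}\label{L:toll}
Let $s\le n/2$, let $\psi:\mathbb R\to\mathbb C$ be $1$-Lipschitz, and let $U:=\E[\psi(b)\mid\T_{S_1},\T_{S_2},\T_{S_3}]$. Then $\E|U-\E'U|^2\lesssim\eps(s)^2$.
\end{lemma}
\begin{proof}
Fix the split and let $k=|S_i|\ge2$. Apply a random exchange $e\to e'$ to $\T_{S_i}$, with $N$ as in \eqref{local}. Then $b$ changes by at most $|N|/k$ if $z_i\notin N$, and by at most $4$ otherwise. Since $z_i$ is uniform, $U$ changes by at most $5|N|/k$.

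We claim that $\E'|N|^2\lesssim\rho^4$. By reversibility, it suffices to count pairs $x,y$ at distance less than $\rho$ from $e$. The marked subtree spanned by $e,x,y$ has $O(\rho^3)$ possible shapes, each with some number $j\le2\rho$ of vertices. A shape has at most $k^j$ labellings. Each labelled copy lies in $\T_{S_i}$ with probability $jk^{1-j}$; see \cite[Lemma 2.3]{ISZ}. Dividing by the $k-1$ choices of $e$ proves the claim.

By \eqref{poincare} and the Efron--Stein inequality for the three independent trees,
\[
\E'|U-\E'U|^2\lesssim\sum_{i:S_i\ne\emptyset}\min\{1,\rho^4/|S_i|\}.
\]
Now average using $p(s,k)\lesssim(sk)^{-1/2}$.
\end{proof}

\subsection{Characteristic functions}

Throughout this subsection $s\le n/2$. Define
\[
\zeta(S):=\sup_{t\ne0}|t|^{-3}\bigl|\varphi_S(t)-e^{-t^2v(S)/2}\bigr|.
\]
By Taylor's theorem, $\zeta(S)\lesssim\E|X_S|^3$.

\begin{lemma}\label{L:step}
$\zeta(S)\le\E\sum_i\zeta(S_i)+C\min\{v(S),s\eps(s)\}+C\ell^5(v(S)+1)^{3/4}$.
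\end{lemma}
\begin{proof}
Condition on the split. Put $Y:=\sum_iX_{S_i}$, $W:=Y+b-\E'b$, $V:=\E'Y^2$ and $V':=\E'W^2$. Let $\bar b$ be the expectation of $b-\E'b$ given the three trees, and let $\tau:=(\E'\bar b^2)^{1/2}$. Then $|\bar b|\le4$ and $|V'-V|\lesssim\tau\sqrt V+1$.

Let $R(x):=e^{itx}-1-itx+t^2x^2/2$. We have $|R'(x)|\le|t|^3x^2$ and $|R''(x)|\le|t|^3|x|$. Expanding around $Y$ and using \eqref{trivial}, we get
\[
|\E'R(W)-\E'R(Y)|\lesssim|t|^3\bigl(\E'|\bar b|Y^2+\sqrt V+1\bigr)\lesssim|t|^3\bigl(\min\{V,\tau s\}+\sqrt V+1\bigr).
\]
For a centred normal variable of variance $x$, the expectation of $R$ is $e^{-t^2x/2}-1+t^2x/2$. Its derivative in $x$ is $O(|t|^3\sqrt x)$, so its values at $V$ and $V'$ differ by an amount of at most the same order. Therefore
\begin{equation}\label{cond}
|t|^{-3}\bigl|\E'e^{itW}-e^{-t^2V'/2}\bigr|\le\sum_i\zeta(S_i)+C\bigl(\min\{V,\tau s\}+\sqrt V+1\bigr).
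\end{equation}
Here $\E V\lesssim v(S)+1$ by Lemma \ref{L:mom}(b), and $\E\tau\lesssim\eps(s)$ by Lemma \ref{L:toll}.

Next, $X_S=W+M$, where $M:=\xi+\E'b$ is centred and determined by the split. Thus $v(S)=\E V'+\E M^2$. With $D:=V'-\E V'$,
\[
e^{-t^2V'/2}=e^{-t^2\E V'/2}(1-t^2D/2)+O(|t|^3|D|^{3/2}).
\]
Also $|\E De^{itM}|\le|t|\,\E|DM|\le|t|\,\E(|M|^3+|D|^{3/2})$ and $|\E e^{itM}-e^{-t^2\E M^2/2}|\lesssim|t|^3\E|M|^3$. Hence
\[
\bigl|\E e^{itM-t^2V'/2}-e^{-t^2v(S)/2}\bigr|\lesssim|t|^3\,\E(|M|^3+|D|^{3/2}).
\]
By Lemma \ref{L:mom}, $\|M\|_3\lesssim\ell$ and $\|D\|_2\lesssim\ell\sqrt{v(S)}+\ell^3$. Combining this with the expectation of \eqref{cond} proves the lemma.
\end{proof}

For a parameter $u\ge10$, put $\Lambda:=\log(2\rho)+\log^{18}u$.

\begin{lemma}\label{L:zeta}
We have \textup{(a)} $\zeta(S)\lesssim\ell^{18}(v(S)+1)$, and \textup{(b)} $\zeta(S)\lesssim\Lambda(v(S)+s/u+1)$.
\end{lemma}
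\begin{proof}
For (a), iterate Lemma \ref{L:step}, splitting a piece $P$ only if $v(P)\ge64d(s)^2$. By Lemma \ref{L:fourth}(a), the error terms add up to $O(\ell^6(v(S)+1))$ in expectation, and the expected number of final pieces is $O(v(S)+1)$. Each final piece has $\zeta(P)\lesssim(\E X_P^4)^{3/4}\lesssim\ell^{18}$ by Lemma \ref{L:fourth}(b).

For (b), split a piece only if its size exceeds $u^2$. Let $\gamma:=v(S)/s+1/u$. For $k>u^2$ we have $k\gamma\ge\sqrt k$, and $\E v(S^{(k)})+1\lesssim k\gamma$ by Lemma \ref{L:mom}(d). By Jensen's inequality and Lemma \ref{L:pieces}(a), the expected total error is at most
\[
C\sum_{k>u^2}N(s,k)\,k\gamma\Bigl(\min\{1,\rho uk^{-1/4}\}+k^{-1/8}\log^5(2k)\Bigr)\lesssim s\gamma\log(\rho u).
\]
By Lemma \ref{L:mom}(b), the sum of $v(P)+1$ over the final pieces has expectation at most
\[
v(S)+1+C\sum_{k>u^2}N(s,k)\sqrt{k\gamma}\lesssim s\gamma+1.
\]
It remains to apply (a) to these pieces.
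\end{proof}

\begin{lemma}\label{L:decay}
There is $c>0$ such that, if $v(S)\ge1+s/u$ and $|t|\le c/\Lambda$, then
\[
|\varphi_S(t)|\le\exp\Bigl(-c\min\Bigl\{t^2v(S),\frac{\log(1+v(S))}{\log(\rho u)}\Bigr\}\Bigr).
\]
\end{lemma}
\begin{proof}
Lemma \ref{L:toll} with $\psi(x)=e^{itx}/t$, together with \eqref{rec}, gives
\begin{equation}\label{product}
|\varphi_P(t)|\le\E\prod_i|\varphi_{P_i}(t)|+C|t|\eps(|P|)\qquad(P\subseteq S,\ |P|\ge2).
\end{equation}
We first prove that
\begin{equation}\label{weak}
|\varphi_S(t)|\le\exp(-c\min\{t^2v(S),1\}).
\end{equation}
If $t^2v(S)\le1$, this follows from Lemma \ref{L:zeta}(b).

Otherwise, follow a chain of pieces from $S$. While the current piece $P$ has $v(P)>t^{-2}$, split it. Among the parts with $v(P_i)\ge t^{-2}/6$, move to one with the largest ratio $v(P_i)/|P_i|$. If there is no such part, move to any non-empty part and say that the chain \emph{fails}.

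The excluded parts have total variance below $t^{-2}/2$. So each step lowers the ratio by at most $(|\eta_P|+t^{-2})/|P|$, and failure requires $|\eta_P|>v(P)/2$.

Put $s_1:=(u/|t|)^4$. By Lemmas \ref{L:pieces}(b) and \ref{L:mom}(c) and by \eqref{trivial}, the expected sum of these bounds over the steps with $|P|>s_1$ is
\[
O(s_1^{-1/3}+t^{-2}/s_1)=O(|t|/u).
\]
With probability $1-O(|t|)$, the ratio therefore stays at least $1/(2u)$ during these steps. In that case the chain does not stop at a piece larger than $s_1$. Nor does it fail from such a piece, since at a failure the bound $(|\eta_P|+t^{-2})/|P|$ exceeds the current ratio.

The expected number of steps with $|P|\le s_1$ is $O(\log s_1)$. By Lemma \ref{L:mom}(c), each fails with conditional probability $O(|t|\log^3s_1)$. So with probability $1-O(|t|\log^4s_1)$ the chain ends at a piece with $|P|\le s_1$ and $1/6\le t^2v(P)\le1$. For such a piece, Lemma \ref{L:zeta}(a) gives $|\varphi_P(t)|\le e^{-1/12}+O(|t|\log^{18}s_1)$.

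By Lemma \ref{L:pieces}(b), the sum of $\eps(|P|)$ along the chain has expectation $O(\log(2\rho))$. Iterating \eqref{product} along the chain, we get
\[
|\varphi_S(t)|\le e^{-1/12}+O\bigl(|t|\log^{18}(u/|t|)+|t|\log(2\rho)\bigr)\le e^{-1/13}
\]
if $c$ is small enough. This proves \eqref{weak}, and hence the lemma for $s\le(\rho u)^{1000}$.

Let $s>(\rho u)^{1000}$. Split until all pieces have size at most $s^{0.99}$. The expected number of splits is $O(s^{0.01})$, and each split piece has $\eps(|P|)\le s^{-0.24}$. By \eqref{product},
\[
|\varphi_S(t)|\le\E\prod_{P\text{ final}}|\varphi_P(t)|+O(s^{-0.2}).
\]
The sum of $|\eta_P|+2$ over the split pieces has expectation $O(s^{0.52})$, whereas $v(S)\ge s^{0.999}$. So with probability $1-O(s^{-0.2})$ we have $\sum_{P\text{ final}}(v(P)-1)\ge3v(S)/4$. Then the final pieces with $v(P)\ge1+|P|/(4u)$ have total variance at least $v(S)/2$.

Each of these pieces has $v(P)\le2s^{0.99}$. Applying \eqref{weak} to them, with $4u$ in place of $u$, we get
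\[
|\varphi_S(t)|\le\exp(-c\min\{t^2v(S),s^{0.009}\})+O(s^{-0.2}).
\]
Together with \eqref{weak}, this gives $|\varphi_S(t)|\le\exp(-c\min\{t^2v(S),\log s\})$ for a smaller $c$. The lemma follows because $v(S)\le2s$.
\end{proof}

\subsection{Proof of Theorem \ref{T:tech}}

Take $S=[n]$, $u:=10(1+n/\sigma^2)$ and $K:=C_1\log(\rho u)$, where $C_1\ge10$ is a large constant. We may assume that $\sigma$ exceeds a large constant times $\log(2\rho)\log^{18}u$, since otherwise there is nothing to prove. As $n\le u\sigma^2$, we then have $\sigma\ge\max\{K,\ell^8,64d^2,30\}$. Also $K\lesssim\ell$.

Split a piece $P$ if $|P|>n/2$ or $v(P)>\sigma^2/K$. Let $J$ be the number of splits, and let $\Pi$ be the final partition. We claim that
\begin{equation}\label{count}
\E J\lesssim K\log u,\qquad\E\sum_{P\text{ split}}v(P)\lesssim\sigma^2\log(uK).
\end{equation}
The expected number of pieces larger than $n/2$ is $O(1)$, so we need only consider pieces with $v(P)>\sigma^2/K$. If $u\ge n^{1/4}$, both bounds follow from Lemma \ref{L:fourth}(a).

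If $u<n^{1/4}$, such pieces have size $k\ge n/(uK)$ by \eqref{trivial}. For these $k$, Lemma \ref{L:mom}(d) gives $\E v(S^{(k)})\lesssim k\sigma^2/n$. The two expectations are then bounded by constant multiples of
\[
\sum_{k\ge n/(uK)}N(n,k)\min\{1,Kk/n\}\quad\text{and}\quad\sum_{k\ge n/(uK)}N(n,k)\,k\sigma^2/n.
\]
Lemma \ref{L:pieces}(a) now gives \eqref{count}.

Put $M:=\sum_{P\in\Pi}m(P)-m([n])$ and $V:=\sum_{P\in\Pi}v(P)$. Then $M$ and $V-\sigma^2$ are the sums of $\xi_P$ and of $\eta_P$ over the split pieces. Perform the splits one at a time, and write $M=M_0+M_1$ and $V-\sigma^2=V_0+V_1$, where $M_1,V_1$ are the sums of the conditional means of the increments. The martingale parts satisfy $\E M_0=\E V_0=0$. Lemma \ref{L:mom}, \eqref{count} and the Cauchy--Schwarz inequality give
\begin{equation}\label{MV}
|M_1|\le2J,\quad\E M_0^2\lesssim\ell^4,\quad\E|V_1|\lesssim\sigma K\log u,\quad\E V_0^2\lesssim\ell^3\sigma^2.
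\end{equation}

Let $\mathcal G$ be generated by the splits made. Given $\mathcal G$, the variables $X_P$, $P\in\Pi$, are independent. Consider the event
\[
\mathcal A:=\{J\le\sigma,\ |V_0|+|V_1|\le\sigma^2/2\}.
\]
On $\mathcal A$, both $|\Pi|$ and $n/u$ are at most $\sigma^2/10$. Hence $\sum_{P\in\Pi}\zeta(P)\lesssim\Lambda\sigma^2$ by Lemma \ref{L:zeta}(b). Moreover, the pieces with $v(P)\ge1+|P|/u$ have total variance at least $\sigma^2/5$, even after any one of them is removed.

Let $|t|\le c/\Lambda$. The minimum in Lemma \ref{L:decay} is a concave function of the variance and vanishes at $0$. Also $v(P)\le\sigma^2/K$ for $P\in\Pi$. So on $\mathcal A$, for each $Q\in\Pi$,
\[
\prod_{P\ne Q}\max\{|\varphi_P(t)|,e^{-t^2v(P)/2}\}\le\exp\bigl(-\tfrac c5\min\{t^2\sigma^2,C_1\log\sigma\}\bigr).
\]
Choose $C_1\ge15/c$. Replacing the factors one at a time, we get
\[
\Bigl|\prod_{P\in\Pi}\varphi_P(t)-e^{-t^2V/2}\Bigr|\lesssim\Lambda\sigma^2|t|^3\bigl(e^{-ct^2\sigma^2/5}+\sigma^{-3}\bigr).
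\]
Apply Esseen's smoothing inequality on $|t|\le c/\Lambda$. It shows that on $\mathcal A$ the conditional distribution function of $\sum_PX_P$ is within $O(\Lambda/\sigma)$ of $\Phi(\cdot/\sqrt V)$. Since $X_{[n]}=\sum_PX_P+M_0+O(J)$, on $\mathcal A$ we have
\[
\Pr(X_{[n]}\le x\sigma\mid\mathcal G)=\Phi\bigl((x\sigma-M_0)/\sqrt V\bigr)+O\bigl((\Lambda+J)/\sigma\bigr).
\]
By Taylor's theorem, uniformly in $x$, this equals
\[
\Phi(x)-\Phi'(x)\Bigl(\frac{M_0}\sigma+\frac{xV_0}{2\sigma^2}\Bigr)+O\Bigl(\frac{\Lambda+J}\sigma+\frac{M_0^2+|V_1|}{\sigma^2}+\frac{V_0^2}{\sigma^4}\Bigr).
\]
The last formula also holds outside $\mathcal A$, because there the expression in the error term is at least $c(1+|M_0|/\sigma+|V_0|/\sigma^2)$. Taking expectations and using \eqref{count} and \eqref{MV}, we conclude that
\[
\dK[g(\T)]\lesssim(\Lambda+K\log u)/\sigma\lesssim\log(2\rho)\log^{18}u/\sigma.
\]
This completes the proof. \qed

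\subsection{Proof of Theorem \ref{T:main}}

We may round $\rho$ up to an integer. Put $\Delta:=\rho^2/n+\log(2\rho)$. We may assume that $\sigma$ exceeds a large constant times $\alpha\Delta$. By \eqref{poincare} we have $\sigma^2\le2n\alpha^2$, so $\rho\le n/20$.

Take $g$ and $F_0$ from Theorem \ref{T:red}. Let $D(T)$ be the least number of perturbations that turn $T$ into a tree of diameter at least $18\rho$. Both $F$ and $g$ are $O(\alpha)$-Lipschitz, so
\[
|F(T)-g(T)-F_0|\lesssim\alpha(1+D(T)).
\]

By \cite[Algorithm 2]{Aldous90}, $\T$ is a uniform relabelling of the tree in which $i+1$ is joined to $\min\{i,U_i\}$ for each $i<n$, where the $U_i$ are independent and uniform on $[n]$. Reattaching $i+1$ to $i$ for all $i\le18\rho$ creates a path of length $18\rho$. Hence
\[
D(\T)\le Z:=|\{i\le18\rho:U_i<i\}|.
\]
This is a sum of independent indicators with $\E Z\lesssim\rho^2/n$. Thus $\|Z\|_2\lesssim\Delta$. Also $\Pr(Z>C\Delta)\lesssim n^{-1/2}$: use Markov's inequality if $\rho\le n^{1/4}$, and $\E e^Z\le e^{2\E Z}$ otherwise.

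It follows that the means and the standard deviations of $F(\T)$ and $g(\T)+F_0$ differ by $O(\alpha\Delta)$. So do the variables themselves, except with probability $O(n^{-1/2})=O(\alpha/\sigma)$. Therefore $\dK[F(\T)]\le\dK[g(\T)]+O(\alpha\Delta/\sigma)$, and Theorem \ref{T:tech} completes the proof. \qed

\section{The term $\rho^2/n$ is necessary}\label{S:lower}

Here we prove Theorem \ref{T:lower}. A perturbation $\swap_i^{jk}$ preserves all distances to $\{j,k\}$. So all four trees in \eqref{super} have diameter at least $\rho$, and superposability says nothing about other trees. Now let $D(T)$ be the least number of perturbations that turn $T$ into a tree of diameter at least $\rho$, with $D=\infty$ if there is no such tree.

\begin{lemma}\label{L:diam}
There is $c>0$ such that $\Pr(D(\T)\ge k)\ge3/4$ for all integers $0\le k\le c\rho^2/n$.
\end{lemma}
\begin{proof}
We may assume $k\ge1$ and $\rho\le n$. A uniform tree on $j$ vertices has diameter greater than $h$ with probability $O(e^{-ch^2/j})$, by \cite[Theorem 1.2]{ADJ}. By Lemma \ref{L:pieces}(a), the expected number of pieces whose tree has diameter greater than $h$ is $O(1+n/h^2)$. So with probability at least $3/4$, deleting at most $C(1+n/h^2)$ edges of $\T$ leaves components of diameter at most $h$.

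In that case, any tree obtained from $\T$ by at most $k$ perturbations has diameter at most
\[
(h+1)\bigl(k+1+C(1+n/h^2)\bigr).
\]
Take $h=\lceil C'n/\rho\rceil$ with $C'$ large. If $c$ is small enough, this bound is less than $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
Let $Z(T):=\sum_{i\le M}(\deg_T(i)-1)$. A perturbation changes $Z$ by at most $1$, and the change does not depend on $T$. By the Pr\"ufer code, $Z(\T)$ is binomial with parameters $n-2$ and $M/n$. Its variance $\tau^2$ lies in $[M/4,M]$.

Put $k:=\lfloor c\min\{\rho^2/n,\tau\}\rfloor$, with $c\le1/2$ as in Lemma \ref{L:diam}. By that lemma and Chebyshev's inequality, with probability at least $1/2$ we have both $D\ge k$ and $|Z-\E Z|\le2\tau$. Hence some integer $a$ satisfies
\[
\Pr(a\le Z\le a+k,\ D\ge k)\gtrsim(k+1)/\tau.
\]
Define
\[
F:=Z+\min\{D,\ (k-|Z-a|)_+\}.
\]
The second summand is $1$-Lipschitz and vanishes on trees of diameter at least $\rho$. So $F$ is $2$-Lipschitz and $\rho$-superposable. That summand lies in $[0,\tau/2]$, so $\tau/2\le\sigma\le3\tau/2$.

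On the event above, $F=a+k$. Since $\Phi$ is continuous, $\dK[F(\T)]$ is at least half the mass of this atom. Therefore
\[
\dK[F(\T)]\gtrsim(k+1)/\tau\gtrsim\min\{1,(1+\rho^2/n)/\sigma\}.\qedhere
\]
\end{proof}

\end{document}
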